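\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathtools,bm,stmaryrd,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ch}{\mathbb{C}\llbracket\hbar\rrbracket}
\newcommand{\Dh}{\widehat{\mathcal{D}}^{\hbar}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ram}{\mathrm{Ram}}

\title{The partial Airy ideals of coloured spectral curves from Wick's theorem}
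\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary and self-contained proof of the theorem of Borot, Bouchard and Datta
which attaches a partial Airy ideal to every admissible coloured spectral curve. The proof
uses no vertex algebras and no representation theory. The closure of the constraints under
commutators, including the zero-mode shifts, is read off from one quadratic exchange
relation, which we derive from Wick's theorem and symmetric polynomials in two variables.
We also show that for general $\omega_{0,1}$ the statement needs a linear change of finitely
many variables. This change has no effect on the existence and uniqueness of partition
functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Doing without representation theory}

An Airy ideal \cite{KS} is a compatible system of linear PDEs with one equation
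$\hbar\partial_aZ=\cdots$ for each variable $t_a$. In a partial Airy ideal \cite{AKOO,BBD},
only the \emph{actor} variables have an equation, and the dependence on the remaining
\emph{spectator} variables enters through an initial condition. The main result of Borot,
Bouchard and Datta \cite[Theorem 6.8]{BBD} produces such an ideal from any admissible
coloured spectral curve. Their coloured topological recursion rests on it.

The hard part of that theorem is the compatibility condition
$[\cI,\cI]\subseteq\hbar^2\cI$. In \cite{BBD}, which contains the only proof we know of, it
comes from a chain of earlier results. The operators are first recognized as modes of the
strong free generators of the vertex algebra $\mathcal{W}(\mathfrak{gl}_r)$, acting in a
twisted Fock module. The modes selected by a partition $\nu$ close under commutators by
\cite[Theorem 3.16]{BBCCN}, whose proof builds a highest-weight module from an embedding of
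$\mathcal{W}(\mathfrak{gl}_r)$ in $\bigotimes_n\mathcal{W}(\mathfrak{gl}_{\nu_n})$. The
zero-mode shifts require a refinement of this result \cite[Corollary 2.24]{BBKN}. Lastly, the
leading terms are found from the root-of-unity sums of \cite[Appendix A]{BBCCN}.

We replace the whole chain by a direct computation. The operators are the coefficients of a
field $E(u,x)$, which is polynomial in an auxiliary variable $u$. Wick's theorem shows that
the pole of $E(u,x)E(v,y)$ at $x=y$ enters only through the combination
\[
uv+\frac{\hbar^2xy}{(x-y)^2}.
\]
The pole can therefore be removed by a unipotent matrix acting on polynomials in $u,v$. In a
basis adapted to the colour, this matrix can be chosen without poles at $x=0$ and $y=0$. Each
commutator is then a sum of products of two modes with a generator of the ideal on the right,
which is the compatibility condition.

Several ideas have antecedents. Writing twisted fields as sums over Wick contractions is
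standard \cite{BM,BBCCN,BKS}. Lukyanov \cite{Lu} proved that the Miura generators of
$\mathcal{W}$-algebras have quadratic operator products. Proch\'azka \cite{Pr} organized
these products into regular bilocal combinations and computed commutators from them. Our
exchange relation is of this kind. What we add is a short derivation at self-dual level, and
a choice of bilocal combinations that fits the colour. The row-by-row factorization used for
this choice is modelled on the embedding of \cite{BBCCN}, although for us it is only a
product of commuting polynomials. No result of these papers is used in the proofs.

\subsection{Outline and main results}

Section~\ref{s:statement} gives the definitions and states the main result,
Theorem~\ref{t:main}. Section~\ref{s:exchange} proves the commutation relations. In
Section~\ref{s:proof} we compute the leading terms, which finishes the proof. We also include
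there the existence and uniqueness of the partition function, so that the whole route from
the curve to its partition function can be checked in this article.
Section~\ref{s:examples} contains two examples.

We treat all the curves and colours of \cite{BBD}, but two points of its formulation need
adjusting. First, if $\omega_{0,1}$ is not a monomial, finitely many spectator derivatives can
survive at order $\hbar$. In that case the statement is false in the original coordinates, and
true after a linear change of coordinates (Remark~\ref{r:coordinates} and
Section~\ref{s:counter}). Second, we read the finiteness condition in the completed Weyl
algebra uniformly, so that all products converge (Appendix~\ref{a:completion}).

\medskip

\noindent\textbf{Notation.} We write $[n]=\{1,\ldots,n\}$ and $\N=\{0,1,\ldots\}$, and
$\mathsf{e}_i$ stands for the $i$-th elementary symmetric polynomial.

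\section{Coloured spectral curves and their ideals}
\label{s:statement}

The notions in this section are taken from \cite[Sections 2, 4 and 6]{BBD}.

\subsection{Partial Airy ideals}

Fix a countable set $I=A\sqcup S$, variables $(t_i)_{i\in I}$ and derivatives
$\partial_i=\partial/\partial t_i$. Let $\cP$ be the ring of polynomials in $\bm{t}_A$ whose
coefficients are formal series of bounded degree in $\bm{t}_S$.

\begin{definition}[Completed Rees Weyl algebra]\label{d:weyl}
The algebra $\Dh$ consists of the series
$\sum_{d\geq0}\hbar^d\sum_{\mathbf{a}}P_{d,\mathbf{a}}\,\partial_{\mathbf{a}}$, where
$\partial_{\mathbf{a}}$ runs over the monomials in $\bm{\partial}_A$, each $P_{d,\mathbf{a}}$
is a polynomial in $\bm{\partial}_S$ with coefficients in $\cP$, and
$P_{d,\mathbf{a}}\partial_{\mathbf{a}}$ has total degree at most $d$ in variables and
derivatives. A family in $\Dh$ is \emph{bounded} if, for each $(d,\mathbf{a})$, only finitely
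many of its members have $P_{d,\mathbf{a}}\neq0$. The left ideal generated by a bounded
family $(G_a)$ is the set of all sums $\sum_aC_aG_a$, finite or not, with $C_a\in\Dh$.
\end{definition}

\begin{definition}[Partial Airy ideal]\label{d:pai}
A left ideal $\cI\subset\Dh$ is a \emph{partial Airy ideal} with actor set $A$ and spectator
set $S$ if $[\cI,\cI]\subseteq\hbar^2\cI$ and $\cI$ is generated by a bounded family of the
form
\[
G_a=\hbar\partial_a-\hbar h_a(\bm{t}_I)+O(\hbar^2),\qquad a\in A.
\]
\end{definition}

\subsection{The operators}

\begin{definition}[Coloured spectral curve]
A \emph{coloured spectral curve} $\cS$ consists of a finite set $\Ram$ and, for each
$\alpha\in\Ram$, the following data (we omit the index $\alpha$):
\begin{itemize}
\item a disk with coordinate $z$ and the function $x=z^r$, where $r\geq2$ (an additive
constant in $x$ plays no role);
\item a holomorphic form $\omega_{0,1}=\sum_{m\geq s}F_{0,1}[-m]z^{m-1}\dd z$, where $s\geq1$
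and $\tau\coloneqq-F_{0,1}[-s]\neq0$;
\item a partition $\nu=(\nu_1\geq\cdots\geq\nu_\ell)$ of $r$;
\item zero-mode shifts $T^{(1)},\ldots,T^{(r)}\in\hbar\Ch$ such that $T^{(i)}=0$ for
$i>\nu_1-\nu_2$, where $\nu_2=0$ if $\ell=1$.
\end{itemize}
It is \emph{admissible} if $\gcd(r,s)=1$ and $s\geq\ell$ for every $\alpha$.
\end{definition}

Number the boxes of $\nu$ row by row, and let $\nu[i]$ be the row containing box $i$. Put
\[
I_r(\nu)\coloneqq\{(i,k)\in[r]\times\Z\mid k\geq1-\nu[i]\},\qquad
A_{r,s}(\nu)\coloneqq\{rk+s(i-1)\mid(i,k)\in I_r(\nu)\}.
\]
We take $I=\Ram\times\Z$. The actor set $A$ is the union of the sets
$\{\alpha\}\times A_{r,s}(\nu)$, and $S=I\setminus A$.

Fix $\alpha$, and set $F_{0,1}[m]=0$ for $m>-s$. For $m\in\Z$ let
\[
J_m\coloneqq\partial_m+\delta_{m<0}|m|t_{|m|},\qquad
\mathsf{a}_m\coloneqq\hbar J_m+F_{0,1}[m],\qquad
\mathsf{J}(z)\coloneqq\frac1r\sum_{m\in\Z}\mathsf{a}_mz^{-m}.
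\]
Then $[\mathsf{a}_m,\mathsf{a}_n]=\hbar^2m\,\delta_{m+n,0}$. Normal ordering moves the
$\mathsf{a}_m$ with $m\geq0$ to the right. The contraction
$\mathsf{J}(z)\mathsf{J}(w)-{:}\mathsf{J}(z)\mathsf{J}(w){:}$ is the expansion for $|w|<|z|$
of
\[
B(z,w)\coloneqq\frac{\hbar^2zw}{r^2(z-w)^2}.
\]
Let $\theta$ be a primitive $r$-th root of unity, and write $z_\mu=\theta^\mu z$ for
$0\leq\mu<r$.

\begin{definition}[The field $E$]
The operators $H^{(i)}_k$ are defined by
\begin{equation}\label{eq:E}
E(u,x)\coloneqq\;{:}\bigg[\exp\Big(\sum_{\mu<\rho}B(z_\mu,z_\rho)\,
\partial_{p_\mu}\partial_{p_\rho}\Big)\prod_{\mu}(u+p_\mu)\bigg]_{p_\mu=\mathsf{J}(z_\mu)}{:}
\;=u^r+\sum_{i=1}^r\sum_{k\in\Z}H^{(i)}_k\,u^{r-i}x^{-k}.
\end{equation}
Only powers of $x$ occur, by invariance under $z\mapsto\theta z$. We set
$\Ht^{(i)}_k\coloneqq H^{(i)}_k-T^{(i)}\delta_{k,0}$ and
$\Ht^{(0)}_k\coloneqq\delta_{k,0}$.
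\end{definition}

These are the operators $H^{(i)}_{\alpha,k}$ of \cite[Section 4.3]{BBD}. Indeed, the
coefficient of $u^{r-i}$ in \eqref{eq:E} is a sum over the choices of $i$ sheets $\mu$ and of
$j$ disjoint contracted pairs among them. The formula of \cite{BBD} sums the same terms over
ordered $i$-tuples of sheets, and divides by the number $2^jj!(i-2j)!$ of tuples giving each
choice.

\begin{theorem}[cf.\ {\cite[Theorem 6.8]{BBD}}]\label{t:main}
Let $\cS$ be an admissible coloured spectral curve. The operators $\Ht^{(i)}_{\alpha,k}$ with
$\alpha\in\Ram$ and $(i,k)\in I_{r_\alpha}(\nu^\alpha)$ form a bounded family in $\Dh$. The
left ideal $\cI_\cS$ that they generate satisfies
$[\cI_\cS,\cI_\cS]\subseteq\hbar^2\cI_\cS$, and it has a bounded generating family
\begin{equation}\label{eq:G}
G_a=\hbar\Big(\partial_a+\sum_{m\in S}\gamma_{a,m}\partial_m\Big)-\hbar h_a+O(\hbar^2),
\qquad a\in A,
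\end{equation}
where $h_a,\gamma_{a,m}\in\C$ and only finitely many $\gamma_{a,m}$ are non-zero. Hence
$\cI_\cS$ is a partial Airy ideal with actor set $A$ and spectator set $S$ in the coordinates
\begin{equation}\label{eq:coord}
t'_a=t_a\quad(a\in A),\qquad t'_m=t_m-\sum_{a\in A}\gamma_{a,m}t_a\quad(m\in S).
\end{equation}
If $\omega_{0,1}$ is a monomial on each disk, or if $A=\Ram\times\N$, then $\gamma=0$.
\end{theorem}

\begin{remark}\label{r:coordinates}
The change of coordinates is not mentioned in \cite{BBD}, but it is unavoidable when
$\gamma\neq0$. The $\hbar^1$-term of any element of $\cI_\cS$ is a $\C$-linear combination of
those in \eqref{eq:G}, and this combination is determined by its actor derivatives. So
Definition~\ref{d:pai} holds in the original coordinates if and only if $\gamma=0$, and
Theorem~\ref{t:main} gives the statement printed in \cite{BBD} whenever that statement is
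true. Since \eqref{eq:coord} is the identity on $\{\bm{t}_A=0\}$, it does not alter initial
conditions.
\end{remark}

\section{Commutators from an exchange relation}
\label{s:exchange}

In this section we work at one ramification point, and admissibility is not needed. Our aim
is the following.

\begin{proposition}[Closure under commutators]\label{p:comm}
For $(i,k),(j,l)\in I_r(\nu)$ there are scalars $c_{i',j',l'}\in\Ch$ such that
\[
\big[\Ht^{(i)}_k,\Ht^{(j)}_l\big]=\hbar^2\sum_{(j',l')\in I_r(\nu)}\;\sum_{i'=0}^r
c_{i',j',l'}\,\Ht^{(i')}_{k+l-l'}\,\Ht^{(j')}_{l'}.
\]
\end{proposition}

We compute with normally ordered series in the symbols $\mathsf{a}_m$, and we check
identities on the coefficient of each monomial in these symbols.

\subsection{Balanced polynomials}

Let $w$ and $y=w^r$ be second copies of $z$ and $x$. We use two subrings of the field
$\F=\C(\!(\hbar)\!)(z,w)$:
\[
\cO\coloneqq\{\text{functions with no pole along }z=w\},\qquad
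K\coloneqq\Ch\big[x,y,(x-y)^{-1}\big].
\]
In $\cO$, the elements $x,y$ are units and $x-y$ generates the ideal of functions vanishing at
$z=w$. In $K$, no negative powers of $x$ or $y$ are allowed. Put
\[
\varepsilon\coloneqq\frac{\hbar^2xy}{(x-y)^2},\qquad
\sigma\coloneqq u+v,\qquad\pi\coloneqq uv+\varepsilon,\qquad\eta\coloneqq(x-y)u,\qquad
\cR\coloneqq\cO[\sigma,\pi,\eta]\subset\F[u,v].
\]
Every $f\in\F[u,v]$ is uniquely of the form $f_0(\sigma,uv)+\eta f_1(\sigma,uv)$ with
polynomials $f_0,f_1$, where
\begin{equation}\label{eq:f1}
f_1(\sigma,uv)=\frac{f(u,v)-f(v,u)}{(x-y)(u-v)}.
\end{equation}

\begin{definition}[Lift, size, balance]
The \emph{lift} of $f$ is $f^\varepsilon\coloneqq f_0(\sigma,\pi)+\eta f_1(\sigma,\pi)$. The
\emph{size} of $f$ is $\max(\deg_uf,\deg_vf)$. We call $f$ \emph{balanced} if
$f\in\cO[u,v]$ and $f|_{z=w}$ is symmetric in $u,v$.
\end{definition}

\begin{lemma}\label{l:lift}
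\begin{enumerate}
\item If $f$ has size $d$, then $f^\varepsilon-f$ has size $<d$. If $f\in K[u,v]$, then
$f^\varepsilon-f\in\hbar^2xy\,K[u,v]$.
\item The ring $\cR$ is the set of lifts of balanced polynomials.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The size of a symmetric polynomial is its total degree in $\sigma$ and $uv$. So
\eqref{eq:f1} gives $\deg f_1\leq d-1$, and then $\deg f_0\leq d$. It also shows that
$f_0,f_1$ have coefficients in $K$ if $f$ does. Both claims follow by expanding
$f^\varepsilon$ in powers of $\varepsilon\in\hbar^2xyK$.

(2) By \eqref{eq:f1}, $f$ is balanced exactly when $f_0,f_1$ have coefficients in $\cO$. The
lifts therefore form $\cO[\sigma,\pi]+\eta\,\cO[\sigma,\pi]$. This is all of $\cR$, because
$\eta^2=(x-y)\sigma\eta-(x-y)^2\pi+\hbar^2xy$.
\end{proof}

\subsection{The product of two fields}

\begin{lemma}[Shape of the pole]\label{l:wick}
Fix a normally ordered monomial in the $\mathsf{a}_m$. Its coefficients in $E(u,x)E(v,y)$ and
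in $E(v,y)E(u,x)$ are the expansions, for $|y|<|x|$ and for $|x|<|y|$ respectively, of a
single polynomial $\Gamma\in K[x^{-1},y^{-1}][u,v]$ of size $\leq r$. Moreover
$\Gamma\in\cR$.
\end{lemma}

\begin{proof}
By Wick's theorem, both products are obtained from $\prod_\mu(u+p_\mu)(v+q_\mu)$ by
contracting pairs of the $2r$ fields $p_\mu=\mathsf{J}(z_\mu)$, $q_\mu=\mathsf{J}(w_\mu)$ with
$B$ in all possible ways, and normally ordering the rest. They differ only in the domain where
$B(z_\mu,w_\rho)$ is expanded. This defines $\Gamma$, with coefficients in
$\C[\hbar,z^{\pm1},w^{\pm1},(x-y)^{-1}]$. These are invariant under $z\mapsto\theta z$ and
under $w\mapsto\theta w$, so they lie in $K[x^{-1},y^{-1}]$.

Let $C_{\mu\rho}(z,w)\coloneqq B(z_\mu,w_\rho)-\delta_{\mu,\rho}\,\varepsilon$. This belongs
to $\cO$, since for $w=ze^\xi$ both $B(z_\mu,w_\mu)$ and $\varepsilon$ are
$\hbar^2/(r\xi)^2+O(1)$. Performing the $\varepsilon$-part of the contractions first, we see
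that $\Gamma$ is a coefficient of
\begin{equation}\label{eq:wick}
{:}\bigg[e^{\Delta}\prod_\mu\big((u+p_\mu)(v+q_\mu)+\varepsilon\big)
\bigg]_{p_\mu=\mathsf{J}(z_\mu),\ q_\mu=\mathsf{J}(w_\mu)}{:}\;,
\end{equation}
where
\[
\Delta=\frac12\sum_{\mu,\rho}\Big(C_{\mu\rho}(z,z)\partial_{p_\mu}\partial_{p_\rho}
+C_{\mu\rho}(z,w)\partial_{p_\mu}\partial_{q_\rho}
+C_{\mu\rho}(w,z)\partial_{q_\mu}\partial_{p_\rho}
+C_{\mu\rho}(w,w)\partial_{q_\mu}\partial_{q_\rho}\Big).
\]
The extra terms $\partial_{p_\mu}^2$ and $\partial_{q_\mu}^2$ act by zero, as the product is
affine in each variable.

Now change variables from $(p,q)$ to $(p,d)$ by $q_\mu=p_\mu+(x-y)d_\mu$. Each factor of
\eqref{eq:wick} becomes
\[
\pi+\sigma p_\mu+\eta\,d_\mu+p_\mu^2+(x-y)p_\mu d_\mu,
\]
which has coefficients in $\cR$. The coefficients of $2\Delta$ become $C=C_{\mu\rho}$ at
$(z,z)$ and the divided differences
\[
\frac{C(z,w)-C(z,z)}{x-y},\qquad\frac{C(w,z)-C(z,z)}{x-y},\qquad
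\frac{C(w,w)-C(w,z)-C(z,w)+C(z,z)}{(x-y)^2},
\]
which lie in $\cO$ by Taylor's formula. Finally, the coefficient of each $\mathsf{a}_m$ in
$p_\mu=\mathsf{J}(z_\mu)$ and in $d_\mu=(\mathsf{J}(w_\mu)-\mathsf{J}(z_\mu))/(x-y)$ lies in
$\cO$. Since $\cR$ is an $\cO$-algebra, $\Gamma\in\cR$.
\end{proof}

\subsection{A basis adapted to the colour}

\begin{definition}[Coloured basis]
Set
\[
e_0(u,x)\coloneqq u^r+\sum_{i=1}^rT^{(i)}u^{r-i},\qquad
e_i(u,x)\coloneqq x^{\nu[i]}u^{r-i}\quad(i\in[r]).
\]
The products $\ee_{ij}\coloneqq e_i(u,x)e_j(v,y)$, $0\leq i,j\leq r$, form an $\F$-basis of
the polynomials of size $\leq r$. We call $V$ their $K$-span.
\end{definition}

The reason for this choice is that
\begin{equation}\label{eq:X}
E(u,x)=\sum_{i=0}^rX_i(x)\,e_i(u,x),\qquad X_0=1,\qquad
X_i(x)=\sum_{k\in\Z}\Ht^{(i)}_kx^{-k-\nu[i]}\quad(i\in[r]).
\end{equation}
Thus \emph{the generators of the ideal are exactly the coefficients of the negative powers of
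$x$ in the $X_i(x)$.}

\begin{lemma}[Removing the pole]\label{l:M}
There is an $\F$-linear operator $M$ on the polynomials of size $\leq r$ such that
$(M-1)V\subseteq\hbar^2V$, and $M\Gamma\in\cO[u,v]$ for every $\Gamma\in\cR$ of size $\leq r$.
\end{lemma}

\begin{proof}
We build a basis of $V$ from products with one balanced factor for each row of $\nu$, and we
lift each factor separately.

\medskip

\noindent\textsc{Step 1: rows.} Let $P_1=u^{\nu_1}+\sum_iT^{(i)}u^{\nu_1-i}$, and
$P_n=u^{\nu_n}$ for $2\leq n\leq\ell$. The conditions on $\nu$ and $T$ say that
$P_\ell\mid\cdots\mid P_2\mid P_1$. For row $n$ put
\[
e^{(n)}_0=P_n,\qquad e^{(n)}_c=xu^{\nu_n-c}\quad(c\in[\nu_n]),
\]
and let $V_n$ be the $K$-span of the products $e^{(n)}_c(u,x)\,e^{(n)}_{c'}(v,y)$. We claim
that
\begin{equation}\label{eq:prod}
V_1\cdots V_\ell\subseteq V.
\end{equation}
Consider a product $\prod_ne^{(n)}_{c_n}$ in which exactly $N$ of the $c_n$ are non-zero. If
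$N=0$, it equals $e_0$. Otherwise it is $x^N$ times a polynomial in $u$ of degree $<r$. That
polynomial is divisible by a product of $\ell-N$ of the $P_n$, hence by
$P_{N+1}\cdots P_\ell=u^{\nu_{N+1}+\cdots+\nu_\ell}$. So the product only contains monomials
$x^Nu^{r-i}$ with $1\leq i\leq\nu_1+\cdots+\nu_N$. For these $\nu[i]\leq N$, so they lie in
$\C[x]e_i$. This proves \eqref{eq:prod}.

\medskip

\noindent\textsc{Step 2: a basis of products.} Let $c_n(i)$ be the number of boxes among
$1,\ldots,i$ that lie in row $n$, so that $e_i=\prod_ne^{(n)}_{c_n(i)}$. For
$0\leq i\leq j\leq r$ put
\[
g_n=e^{(n)}_{c_n(i)}(u,x)\,e^{(n)}_{c_n(j)}(v,y),\qquad
\bar g_n=e^{(n)}_{c_n(j)}(u,x)\,e^{(n)}_{c_n(i)}(v,y).
\]
Then $\prod_ng_n=\ee_{ij}$ and $\prod_n\bar g_n=\ee_{ji}$. Define
\[
b^+_{ij}=\prod_n(g_n+\bar g_n)\quad(i\leq j),\qquad
b^-_{ij}=\big((x-y)g_{\nu[j]}\big)\prod_{n\neq\nu[j]}(g_n+\bar g_n)\quad(i<j).
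\]
In both products, the factor of row $n$ is a balanced element of $V_n$ of size
$\nu_n-c_n(i)$. These sizes add up to $r-i$, and $b^\pm_{ij}\in V$ by \eqref{eq:prod}.

In a row with $c_n(i)=c_n(j)$ we have $g_n=\bar g_n$. In every other row, in particular in row
$\nu[j]$ if $i<j$, both $\deg_vg_n$ and $\deg_u\bar g_n$ are smaller than $\nu_n-c_n(i)$. A
term that takes $g_n$ from one such row and $\bar g_{n'}$ from another thus has size $<r-i$.
Hence, up to powers of $2$ and modulo elements of $V$ of size $<r-i$,
\begin{equation}\label{eq:lead}
b^+_{ij}\equiv\ee_{ij}+\ee_{ji},\qquad b^-_{ij}\equiv(x-y)\,\ee_{ij}.
\end{equation}
As $x-y$ is a unit in $K$, induction on $d$ shows that the $b^\pm_{ij}$ of size $\leq d$ form
a $K$-basis of the elements of $V$ of size $\leq d$.

\medskip

\noindent\textsc{Step 3: lifting.} Define an $\F$-linear operator $\Psi$ on this basis by
replacing each of the $\ell$ factors $f$ by its lift $f^\varepsilon$. By
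Lemma~\ref{l:lift}(2), $\Psi b^\pm_{ij}\in\cR$. By Lemma~\ref{l:lift}(1), for the factor $f$
of row $n$, the difference $f^\varepsilon-f$ lies in $\hbar^2xyK[u,v]$ and has smaller size
than $f$. In particular its size is $<\nu_n$, so it lies in $\hbar^2V_n$. By
\eqref{eq:prod}, $\Psi-1$ therefore maps $V$ into $\hbar^2V$, and it lowers the size. Thus
$M\coloneqq\Psi^{-1}=\sum_{n=0}^r(1-\Psi)^n$ satisfies $(M-1)V\subseteq\hbar^2V$.

Let $\Gamma\in\cR$ have size $d\leq r$. By Lemma~\ref{l:lift}, $\Gamma=f^\varepsilon$ for a
balanced $f$ of size $d$. Being balanced means that $f=\sum f_{ij}\ee_{ij}$ with
$f_{ij}\in\cO$ and $f_{ij}-f_{ji}\in(x-y)\cO$. By \eqref{eq:lead}, there is an $\cO$-linear
combination $b$ of the $b^\pm_{ij}$ such that $f-b$ has size $<d$. Then $\Gamma-\Psi b$ lies
in $\cR$ and has size $<d$. By induction on $d$, we get
$M\Gamma=b+M(\Gamma-\Psi b)\in\cO[u,v]$.
\end{proof}

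\subsection{The exchange relation}

\begin{proof}[Proof of Proposition~\ref{p:comm}]
Write $M\ee_{i'j'}=\ee_{i'j'}+\hbar^2\sum_{i,j}N^{i'j'}_{ij}\ee_{ij}$ with
$N^{i'j'}_{ij}\in K$. Let $\Gamma$ be as in Lemma~\ref{l:wick}. The coordinates of $M\Gamma$
in the basis $(\ee_{ij})$ lie in $K[x^{-1},y^{-1}]$, and they lie in $\cO$ by
Lemma~\ref{l:M}. So they are Laurent polynomials in $x,y$, and their expansions in the two
domains agree. In view of \eqref{eq:X}, this says that
\begin{equation}\label{eq:exchange}
[X_i(x),X_j(y)]=\hbar^2\sum_{i',j'=0}^r\Big(
\big(N^{i'j'}_{ij}\big)_{|x|<|y|}\,X_{j'}(y)X_{i'}(x)
-\big(N^{i'j'}_{ij}\big)_{|y|<|x|}\,X_{i'}(x)X_{j'}(y)\Big).
\end{equation}

Take the coefficient of $x^{-k-\nu[i]}y^{-l-\nu[j]}$, in which both exponents are negative.
The left-hand side gives $[\Ht^{(i)}_k,\Ht^{(j)}_l]$. The expansion of an element of $K$ for
$|x|<|y|$ has no negative powers of $x$. So in the first term on the right, only negative
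powers of $x$ in the rightmost factor $X_{i'}(x)$ contribute. Likewise, in the second term
only negative powers of $y$ in $X_{j'}(y)$ contribute. The right-hand side is thus $\hbar^2$
times a $\Ch$-linear combination of products $\Ht^{(i')}_{k'}\Ht^{(j')}_{l'}$ with
$(j',l')\in I_r(\nu)$. If $\mathsf{a}_m$ has weight $m$, then $\Ht^{(i)}_k$ is homogeneous of
weight $rk$, so we may keep only the terms with $k'+l'=k+l$.
\end{proof}

\section{Leading terms and partition functions}
\label{s:proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Operators at different ramification points involve disjoint sets of variables and commute, so
we can treat one $\alpha$ at a time.

\medskip

\noindent\textsc{Step 1: the actor set.} Since $\gcd(r,s)=1$, the map
$(i,k)\mapsto rk+s(i-1)$ is a bijection $[r]\times\Z\to\Z$. It identifies $I_r(\nu)$ with
$A$, and $A$ contains all large integers. Let $n=\nu[i]-1$. As the first $n$ rows are the
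longest,
\[
i-1\geq\nu_1+\cdots+\nu_n\geq nr/\ell\geq nr/s.
\]
So $rk+s(i-1)\geq0$ for $k\geq-n$. Therefore $A\subseteq\N$, and $S\cap\N$ is finite.

\medskip

\noindent\textsc{Step 2: boundedness and commutators.} A monomial of $\Ht^{(i)}_k$ has at
most $r$ factors $\mathsf{a}_m$, whose indices add up to $rk$. The factors with $m\geq0$ are
the derivatives $\hbar\partial_m$. Once the actor derivatives are fixed, there are finitely
many choices for the other nonnegative indices. These bound $k$ from above, and for each $k$
they leave finitely many choices for the negative indices. So the generators lie in $\Dh$ and
form a bounded family. For the same reason the identities of Proposition~\ref{p:comm} hold in
$\Dh$, and the coefficients of a fixed generator in these identities form a bounded family.
The Leibniz rule (Lemma~\ref{l:leibniz}) gives $[\cI_\cS,\cI_\cS]\subseteq\hbar^2\cI_\cS$.

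\medskip

\noindent\textsc{Step 3: leading terms.} We have
$\mathsf{J}(z)=\lambda(z)+\frac{\hbar}{r}\sum_mJ_mz^{-m}$ with
$\lambda(z)=-\frac{\tau}{r}z^s(1+O(z))$. Contractions are $O(\hbar^2)$, so \eqref{eq:E} gives
\begin{equation}\label{eq:linear}
\sum_kH^{(i)}_kz^{-rk}=\mathsf{e}_i\big(\lambda(z_0),\ldots,\lambda(z_{r-1})\big)
+\frac{\hbar}{r}\sum_\mu\phi_i(z_\mu)\sum_mJ_mz_\mu^{-m}+O(\hbar^2),
\end{equation}
where $\phi_i(z)=\mathsf{e}_{i-1}(\lambda(z_1),\ldots,\lambda(z_{r-1}))$. Since $\theta^s$ is
primitive, $\prod_{\mu=1}^{r-1}(1+\xi\theta^{s\mu})=\sum_{n=0}^{r-1}(-\xi)^n$, and hence
\[
\phi_i(z)=(\tau/r)^{i-1}z^{s(i-1)}\big(1+O(z)\big).
\]
Let $a=rk+s(i-1)\in A$. The first term of \eqref{eq:linear} is $O(z^{si})$, while
$-rk\leq s(i-1)$ because $a\geq0$. So it does not contribute to $H^{(i)}_k$. The second term
contributes $\hbar$ times the coefficient of $z^{-rk}$ in $\phi_i(z)\sum_mJ_mz^{-m}$. Thus
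\[
L_a\coloneqq(r/\tau)^{i-1}\Ht^{(i)}_k
=\hbar\sum_{m\geq a}U_{a,m}\partial_m-\hbar\kappa_a+O(\hbar^2),\qquad U_{a,a}=1,
\]
for scalars $U_{a,m}$ and $\kappa_a$, the latter coming from the zero-mode shifts.

We finish with the usual triangular elimination, as in \cite{BKS,BBD}. The matrix
$(U_{a,b})_{a,b\in A}$ is upper unitriangular on a subset of $\N$, so it has an upper
unitriangular inverse $U'$. The operators $G_a=\sum_{b\in A,\,b\geq a}U'_{a,b}L_b$ form a
bounded family and generate the same ideal. They have the form \eqref{eq:G}, where
$\gamma_{a,m}\neq0$ requires $0\leq a<m$ and $m\in S$. By Step 1 there are finitely many such
pairs, and there are none if $A=\N$. If $\omega_{0,1}$ is a monomial, so are the $\phi_i$, and
again $\gamma=0$. Finally, in the coordinates \eqref{eq:coord} we have
$\partial/\partial t'_a=\partial_a+\sum_m\gamma_{a,m}\partial_m$. This change involves
finitely many variables, so it preserves $\cP$, $\Dh$ and boundedness.
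\end{proof}

\subsection{The partition function}

A \emph{partition function} is an expression $Z=e^F$, where $F=\sum_{d\geq0}\hbar^df_d$ and
$f_d\in\cP$ has degree at most $d+2$. For $P\in\Dh$, the conjugate
$P^F=e^{-F}Pe^F\in\Dh$ is obtained by substituting $\partial_i+\partial_iF$ for $\partial_i$.
The equation $P\cdot Z=0$ means $P^F\cdot1=0$.

The next statement is the version of the Kontsevich--Soibelman theorem found in \cite{AKOO}
and \cite[Theorem 2.12]{BBD}. Its proof is the argument of \cite{KS}, arranged around the
Euler operator.

\begin{theorem}[Existence and uniqueness]\label{t:KS}
Let $\cI$ be a partial Airy ideal, or the ideal $\cI_\cS$ of an admissible coloured spectral
curve. For every partition function $\hat Z$ in the variables $\bm{t}_S$, exactly one
partition function $Z$ satisfies $\cI\cdot Z=0$ and $Z|_{\bm{t}_A=0}=\hat Z$.
\end{theorem}

\begin{proof}
By Theorem~\ref{t:main} and Remark~\ref{r:coordinates}, the second case reduces to the first.
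Take generators $G_a$ as in Definition~\ref{d:pai}, and write
$G_a^F\cdot1=\sum_{d\geq0}\hbar^{d+1}R_{a,d}$. Then $R_{a,d}=\partial_af_d-Q_{a,d}$, where
$Q_{a,d}\in\cP$ has degree at most $d+1$ and depends only on $f_0,\ldots,f_{d-1}$. These
involve finitely many actor variables, so by boundedness $Q_{a,d}=0$ for almost all $a$.

Let $\mathcal{E}=\sum_{a\in A}t_a\partial_a$. Any solution satisfies $\sum_at_aR_{a,d}=0$,
that is $\mathcal{E}f_d=\sum_at_aQ_{a,d}$. Given $f_d|_{\bm{t}_A=0}$, this equation has
exactly one solution $f_d$. This proves uniqueness and defines a candidate $F$.

Suppose that for this $F$ all $R_{a,d'}$ with $d'<d$ vanish. Conjugate
$[G_a,G_b]\in\hbar^2\cI$ by $e^F$ and apply it to $1$. The result is $O(\hbar^{d+3})$. Since
$G_a^F=\hbar(\partial_a+R_{a,0})+O(\hbar^2)$, the coefficient of $\hbar^{d+2}$ gives
\[
\partial_aR_{b,d}-\partial_bR_{a,d}+R_{a,0}R_{b,d}-R_{b,0}R_{a,d}=0.
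\]
The last two terms cancel if $d=0$, and vanish otherwise. Therefore
$0=\partial_b\sum_at_aR_{a,d}=(1+\mathcal{E})R_{b,d}$, which forces $R_{b,d}=0$. By induction
on $d$, we get $\cI\cdot Z=0$.
\end{proof}

\section{Examples}
\label{s:examples}

\subsection{An exchange relation in rank two}

Take $r=2$ and $\nu=(1,1)$, so that $(e_0,e_1,e_2)=(u^2,xu,x^2)$. Write
$h=\hbar^2/(x-y)^2$. The lift of $uv$ is $uv+hxy$, while $xy$, $uy+xv$ and $(x-y)uy$ are their
own lifts. This gives
\[
\Psi\ee_{00}=\ee_{00}+2h\,\ee_{11}+h^2\ee_{22},\quad
\Psi\ee_{11}=\ee_{11}+h\,\ee_{22},\quad
\Psi\ee_{02}=\ee_{02}-h\,\ee_{22},\quad
\Psi\ee_{20}=\ee_{20}-h\,\ee_{22}.
\]
No other basis vector acquires an $\ee_{22}$-component. Inverting $\Psi$, we find that
\[
X_2(x)X_2(y)+\frac{\hbar^2}{(x-y)^2}\big(X_2(x)+X_2(y)-X_1(x)X_1(y)\big)
+\frac{\hbar^4}{(x-y)^4}
\]
has no pole at $x=y$. This is the case $i=j=2$ of \eqref{eq:exchange}, and it is the
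$\mathfrak{gl}_2$ form of the Virasoro operator product.

\subsection{A curve that needs the change of coordinates}
\label{s:counter}

Take $r=3$, $\nu=(3)$, no zero-mode shifts, and $\omega_{0,1}=-(z^3+cz^4)\dd z$ with
$c\neq0$. This curve is admissible with $s=4$, and $S\cap\N=\{1,2,5\}$. Here $\phi_1=1$ and
$\phi_2=-\lambda=\frac13(z^4+cz^5)$, so for $k\geq0$
\[
H^{(1)}_k=\hbar\partial_{3k},\qquad
H^{(2)}_k=\frac{\hbar}{3}\big(\partial_{3k+4}+c\,\partial_{3k+5}\big)+O(\hbar^2).
\]
The $\hbar^1$-terms of the $H^{(3)}_k$ only involve $\partial_m$ with $m\geq8$. In the
$\hbar^1$-term of any element of $\cI_\cS$, the coefficient of the spectator derivative
$\partial_5$ is therefore $c$ times that of $\partial_4$. So no element of $\cI_\cS$ has the
form $\hbar\partial_4-\hbar h_4(\bm{t}_I)+O(\hbar^2)$. The substitution $t_5'=t_5-ct_4$
removes the obstruction.

\appendix

\section{Infinite sums in the Rees Weyl algebra}
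\label{a:completion}

In Definition~\ref{d:weyl}, each $P_{d,\mathbf{a}}$ involves finitely many actor variables
and spectator derivatives. In \cite[Definition 2.5]{BBD} this finite set may also depend on
the monomial in $\bm{t}_S$. Read literally, that allows both
$\hbar^2\sum_{m>0}\partial_{-m}\partial_m$ and $\hbar^2\sum_{m>0}t_{-m}t_m$, whose product has
a divergent constant term. This is why we take the finite set to be uniform. The two readings
agree on operators without negative variables, and these include all the operators in
Proposition~\ref{p:comm} and in \eqref{eq:G}.

When a product $PQ$ in $\Dh$ is normally ordered, the actor derivatives of $Q$ survive, and
those of $P$ can only be used up on the finitely many actor variables in a coefficient of $Q$.
So each coefficient of $PQ$ depends on finitely many coefficients of $P$ and $Q$. It also
follows that a bounded family remains bounded after multiplication on the left by arbitrary
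elements, or on the right by a fixed one. A commutator lowers the total degree by at least
$2$, so $[\Dh,\Dh]\subseteq\hbar^2\Dh$.

\begin{lemma}[From generators to the ideal]\label{l:leibniz}
Let $\cI$ be generated by a bounded family $(L_a)$ with
$[L_a,L_b]=\hbar^2\sum_cC_{abc}L_c$, where $(C_{abc})_{a,b}$ is bounded for each $c$. Then
$[\cI,\cI]\subseteq\hbar^2\cI$.
\end{lemma}

\begin{proof}
For $P=\sum_aP_aL_a$ and $Q=\sum_bQ_bL_b$, the Leibniz rule gives
\[
[P,Q]=\sum_c\Big([P_c,Q]+\sum_aP_a[L_a,Q_c]+\hbar^2\sum_{a,b}P_aQ_bC_{abc}\Big)L_c.
\]
The inner sums run over bounded families, and each of their terms lies in $\hbar^2\Dh$, as
does $[P_c,Q]$.
\end{proof}

\end{document}
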